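\documentclass[preprint,aps,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}

\def\re{\mathop{\rm Re}\nolimits}
\def\im{\mathop{\rm Im}\nolimits}
\def\curl{\mathop{\rm curl}\nolimits}
\def\dv{\mathop{\rm div}\nolimits}
\def\vsA{{\mathcal A}}
\def\cK{{\mathcal K}}
\def\cS{{\mathcal S}}
\def\cD{{\mathcal D}}
\def\cR{{\mathcal R}}
\def\cP{{\mathcal P}}
\def\cE{{\mathcal E}}
\def\cN{{\mathcal N}}
\def\cI{{\mathcal I}}
\def\cY{{\mathcal Y}}
\def\bE{{\bf E}}
\def\bB{{\bf B}}
\def\bD{{\bf D}}
\def\bX{{\bf X}}
\def\bx{{\bf x}}
\def\bn{{\bf n}}
\def\Proof{\noindent{\it Proof.}\ }
\def\qed{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{ Finite-time blow-up in exotic Yang-Mills dilaton gauge theories }
\author{Claude}
\date{Autonomous unpublished manuscript}

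\begin{abstract}
The Cauchy problem is studied for the exotic Yang-Mills dilaton theories
that are dual to nonlinear gauge theories of $1$-forms and $2$-forms
in four dimensions.
In these theories a scalar field couples to the Yang-Mills field
through the Chern class $4$-form.
It is proved that this coupling destroys the global regularity of Yang-Mills theory:
for all but finitely many compact gauge algebras,
there are smooth compactly supported data of arbitrarily small energy
that blow up in finite time.
The singular solutions are self-similar and are sustained by
a thin layer of gauge field, of high angular momentum,
along the backward light cone.
For the standard dilaton coupling,
blow-up is proved for every nonabelian compact gauge algebra.
\end{abstract}

\maketitle

\section{ Introduction }

Systems of $p$-form fields admit only a few kinds of couplings
that deform their gauge symmetries \cite{HK}.
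For $1$-forms and $2$-forms in four dimensions,
Anco \cite{Anco} combined the Yang-Mills, Freedman-Townsend \cite{FT}
and Chapline-Manton \cite{CM} couplings into one class of nonlinear theories.
He showed that these are dual to Yang-Mills theories
interacting with a sigma field through a Chern class term.
The basic member of the class couples a single scalar field to $tr(F\wedge F)$,
which is the coupling of a massless axion \cite{Wilczek}.
In Lorentzian signature the field equations are
hyperbolic systems with a positive conserved energy,
and Ref.~\cite{Anco} ends by proposing them for analysis.
The first question about such a system is
whether smooth data can develop singularities.

For the Yang-Mills equations on Minkowski space they cannot,
by the theorems of Eardley and Moncrief \cite{EM}
and of Klainerman and Machedon \cite{KM}.
The scalar coupling makes the energy supercritical,
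so these proofs no longer apply.
The singularities known within Anco's class come from the sigma field alone,
when its target is a sphere \cite{Shatah}.
In higher dimensions there are also self-similar Yang-Mills fields
and self-similar wave maps into negatively curved targets \cite{CST,DG,Wei}.
For singularities produced by the interaction of a gauge field
with an otherwise free scalar,
the evidence is numerical and concerns the standard dilaton coupling.
Donets, Streltsova and Boyadjiev \cite{DSB} computed self-similar solutions
of $SU(2)$ Yang-Mills dilaton theory and observed blow-up,
while Liebling \cite{Liebling} found inconclusive signs of it in the abelian theory.
For the Chern class coupling, the question appears to have been entirely open.

The main result of this paper is that any nonzero Chern class coupling
leads to finite-time blow-up from smooth compactly supported data,
for all but finitely many compact gauge algebras.
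This applies to Anco's theories with a semisimple gauge algebra
whatever their Freedman-Townsend couplings are.
A second, shorter, argument proves blow-up for the standard dilaton coupling
with any nonabelian compact gauge algebra,
and gives an existence proof for a profile of the kind computed in Ref.~\cite{DSB}.

The mechanism behind the main result is as follows.
A free radial wave $\phi\sim-\alpha\log|t|$ is singular at the origin,
but its derivative is also logarithmically singular on the backward light cone,
so it does not arise from smooth data.
A timelike gradient of $\phi$ gives the gauge field a tachyonic mass \cite{CFJ}.
For angular momentum $\ell\approx\alpha(2\log\alpha)^{1/2}\gg1$,
this mass overcomes the centrifugal barrier only in a thin layer at the cone.
A gauge field trapped in that layer will be shown to cancel the logarithm exactly.
Two ingredients of the ansatz are borrowed from studies of gravitational collapse:
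a multiplet of $2\ell+1$ fields with a spherically symmetric source \cite{OVCU},
and self-similarity up to a rotating phase \cite{HE}.

\section{ Preliminaries }

Let $\vsA$ be a compact Lie algebra with a positive definite invariant inner product.
Consider a scalar field $\phi$ and an $\vsA$-valued Yang-Mills field
with electric and magnetic parts $\bE,\bB$ on Minkowski space,
governed by the Lagrangian
\begin{equation}
{\mathcal L}=\tfrac12(\phi_t^2-|\nabla\phi|^2)
+\tfrac12 m^2(|\bE|^2-|\bB|^2)+\vartheta\,\bE\cdot\bB,
\qquad m=e^{c_1\phi},\quad \vartheta=c_2\int_0^\phi m^2\,d\phi .
\label{L}
\end{equation}
The case $c_1=0$ is the dual Yang-Mills/Chapline-Manton theory
of Ref.~\cite{Anco}, Sec.~IV\,A, with $|c_2|=2|e|$.
The case $c_1c_2\neq0$ with $\vsA$ abelian contains the couplings of Sec.~IV\,C there.
The case $c_2=0$ is standard Yang-Mills dilaton theory.
In temporal gauge the field equations form
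a semilinear symmetric hyperbolic system with propagation speed one.
Hence smooth data obeying the Gauss constraint have a local smooth solution,
which is unique up to gauge in domains of dependence.

We say that a theory has {\it self-similar blow-up} if both of the following hold:
\begin{enumerate}
\item[(a)]
There is a smooth solution in a cone $|\bx|<(1+\epsilon)|t|$, $t<0$, with $\epsilon>0$,
for which $\phi(t,{\bf 0})=C_1+C_2\log|t|$ and $C_2\neq0$.
\item[(b)]
There are smooth compactly supported data, of arbitrarily small energy,
that obey the Gauss constraint and have no global smooth solution.
\end{enumerate}

\begin{theorem}\label{main}
Let $c_2\neq0$.
There is an integer $n_0$, depending only on $c_1/c_2$,
such that the theory \eqref{L} has self-similar blow-up
for every compact Lie algebra $\vsA$ of rank at least $n_0$.
\end{theorem}

\begin{theorem}\label{dilaton}
Let $c_2=0$ and $c_1\neq0$.
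Then the theory \eqref{L} has self-similar blow-up
for every nonabelian compact Lie algebra $\vsA$.
\end{theorem}

Only finitely many compact Lie algebras have rank below $n_0$.
For all the others, Theorem~\ref{main} and Ref.~\cite{EM} show that
Yang-Mills/Chapline-Manton theory is globally regular if and only if $e=0$.

The solution in Theorem~\ref{main} will take values in a Cartan subalgebra.
With $\bD=m^2\bE+\vartheta\bB$, the field equations are then
\begin{gather}
\bB_t=-\curl\bE,\quad \bD_t=\curl(m^2\bB-\vartheta\bE),\quad \dv\bB=\dv\bD=0,
\label{maxwell}\\
\phi_{tt}-\Delta\phi=c_1m^2(|\bE|^2-|\bB|^2)+c_2m^2\,\bE\cdot\bB .
\label{scalar}
\end{gather}
Here (a) implies (b).
At $t=-1$, write $\bB$ and $\bD$ as curls,
and cut off their potentials and $\phi,\phi_t$ outside the unit ball.
Any smooth solution with these data has the same $\phi$ in the cone $|\bx|\leq|t|$,
so it cannot reach $t=0$.
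The rescaling $(\phi,\bE,\bB)\mapsto(\phi,\bE/\lambda,\bB/\lambda)(t/\lambda,\bx/\lambda)$
multiplies the energy by $\lambda$.

In Anco's general theory the sigma field takes values in a Lie group
with Lie algebra $\vsA'$ and a left-invariant metric.
For semisimple $\vsA$, Proposition~3 of Ref.~\cite{Anco} describes
the remaining couplings by a homomorphism ${\sf h}:\vsA'\to\vsA$
and by a Chapline-Manton vector $e'$ orthogonal to $[\vsA',\vsA']$.

\begin{corollary}
If $e'\neq0$ and $\vsA$ has rank at least $n_0$ (for $c_1=0$),
then this theory has smooth data that blow up in finite time,
for any $\vsA'$ and ${\sf h}$.
\end{corollary}

\Proof
The subgroup $\exp(\phi e'/|e'|)$ is a geodesic, because $e'\perp[\vsA',\vsA']$.
Let the sigma field take values in it,
and let the gauge field take values in a Cartan subalgebra containing ${\sf h}(e')$.
All terms involving ${\sf h}$ then drop out of the dual field equations
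in Sec.~III of Ref.~\cite{Anco}, and the Chern class source is parallel to $e'$.
What remains is \eqref{maxwell} and \eqref{scalar} with $c_1=0$, $c_2\neq0$.
\qed

Singular points of ordinary differential equations will be handled by
the classical theorem of Briot and Bouquet \cite{IKSY}.
(The uniqueness statement follows from Gronwall's inequality.)

\begin{lemma}\label{BB}
Let ${\mathcal F}(s,X)$ be real analytic near $(0,X_0)$, with ${\mathcal F}(0,X_0)=0$.
Suppose all eigenvalues of ${\mathcal F}_X(0,X_0)$ have real part less than $\epsilon$,
where $0<\epsilon\leq1$.
Then $sX_s={\mathcal F}(s,X)$ has a solution analytic at $s=0$ with $X(0)=X_0$.
It depends continuously on parameters,
and it is the only solution on $s>0$ with $X-X_0=O(s^\epsilon)$.
\end{lemma}

\section{ Reduction to a boundary value problem }

Put $\mu=\ell(\ell+1)$, $r=|\bx|$ and $\bn=\bx/r$.
Let $\cY^1,\ldots,\cY^{2\ell+1}$ be an orthogonal basis of
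real spherical harmonics of degree $\ell$, all of the same norm,
with $\sum(\cY^j)^2=1/\mu$ and hence $\sum|\nabla\cY^j|^2=r^{-2}$.
For functions $g_1,g_2,g_3$ of $(t,r)$ define
\[
\bX^j[g_1,g_2,g_3]=\mu r^{-2}g_1\cY^j\bn+g_2\nabla\cY^j+g_3\,\bn\times\nabla\cY^j .
\]
These fields satisfy
\[
\curl\bX^j[g_1,g_2,g_3]=\bX^j[-g_3,-\partial_rg_3,\partial_rg_2-\mu r^{-2}g_1],\qquad
\dv\bX^j=\mu r^{-2}(\partial_rg_1-g_2)\cY^j .
\]
For $\phi(t,r)$ and $W=(W_1,W_2)(t,r)$, set
\[
DW=dW+\cK W\,d\phi,\qquad \cK=\begin{pmatrix}-c_1&0\\ c_2&c_1\end{pmatrix},
\]
and define the components of the gauge field along $2\ell+1$ orthonormal Cartan directions by
\[
m\bB^j=\bX^j[W_1,D_rW_1,-D_tW_2],\qquad m\bE^j=\bX^j[W_2,D_rW_2,D_tW_1] .
\]
We use two such multiplets, so that $n_0=4\ell+2$,
and regard them as the real and imaginary parts of one $W\in{\mathbb C}^2$.
Substitution reduces \eqref{maxwell} and \eqref{scalar} to
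\begin{equation}
\begin{gathered}
(\partial^i-\cK^*\partial^i\phi)D_iW=\mu r^{-2}W,\\
\partial^i(r^2\partial_i\phi)=-\langle\cK D^iW,D_iW\rangle-\mu r^{-2}\langle\cK W,W\rangle .
\end{gathered}
\label{radial}
\end{equation}
Here indices refer to the metric $-dt^2+dr^2$,
and $\langle\cdot,\cdot\rangle$ is the real part of the Hermitian product.
Multiplying $\phi$ and $W$ by $(c_1^2+c_2^2/4)^{1/2}$ divides $\cK$ by this number.
After a unitary change of basis we can therefore assume
\[
\cK=\cS+\gamma J,\qquad
\cS=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
J=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad
\gamma={|c_2|\over(4c_1^2+c_2^2)^{1/2}}\in(0,1] .
\]

Let $u=-t+r$, $v=-t-r$ and $x=v/u$.
The backward light cone is $x=0$ and the axis is $x=1$.
For real parameters $\alpha>0$ and $\delta$, put
\[
h=1/\alpha,\quad y=\alpha^2x,\quad \Lambda=\mu/\alpha^2,\quad
\Omega=\gamma\alpha+\delta,\quad \sigma=1+i\Omega,\quad k=2\gamma\alpha+\delta .
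\]
We seek solutions
\[
\phi=-\alpha\log u+\varphi(x),\quad \varphi_x=-\alpha\Psi,\qquad
W=\tfrac12hu^\sigma w(x),\quad w=(a,b).
\]
Define $q=(q_1,q_2)$ and $p=(p_1,p_2)$ by
$D_vW=\frac12\alpha u^{\sigma-1}q$ and $D_uW=-\frac12u^{\sigma-1}p$,
so that $p=(\cK-h\sigma)w+hyq$.
Because $[D_u,D_v]=0$, the first equation in \eqref{radial} can be written as
$(\partial_u+\gamma J\phi_u)D_vW=\phi_v\cS D_uW-\mu W/4r^2$.
With a prime denoting $d/dy$, we obtain
\begin{gather}
w'=q+h\Psi\cK w,\qquad
yq'=[i\Omega-\gamma(\alpha-hy\Psi)J]q-\Psi\cS p+\Lambda(1-x)^{-2}w,
\label{lin}\\
y\big((1-x)^2\Psi\big)'=-(1-x)+\cR,\qquad
\cR=\langle\cS p,q\rangle+h\Lambda(1-x)^{-2}\langle\cS w,w\rangle .
\label{Psi}
\end{gather}
The free wave that is regular on the axis has
\[
\Psi=\Psi_0={x-1-\log x\over(1-x)^2}\leq1-\log x .
\]

A second order form of \eqref{lin} is also needed. Put
\[
x=e^{-2R},\quad (A,B)=y^{-\sigma/2}(a,b),\quad
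\Phi=\alpha(2x\Psi-1),\quad \cD=\partial_R+\gamma\Phi J .
\]
Then
\begin{equation}
y^{\sigma/2}\cD A=(1+i\delta)a-2yq_1-2hy\Psi b,\qquad
y^{\sigma/2}\cD B=(1+ik)b-2yq_2-2hy\Psi a .
\label{DAB}
\end{equation}
In the coordinates $\log\sqrt{uv}$ and $R$, the first equation in \eqref{radial} reads
\begin{equation}
\cD^2A=[\kappa^2+(1+i\delta)^2]A+cB,\qquad
\cD^2B=[\kappa^2+(1+ik)^2]B+\bar cA,
\label{second}
\end{equation}
where
\[
\kappa^2=U-V,\quad U={\mu\over\sinh^2R}={4\Lambda y\over(1-x)^2},\quad
V=4y\Psi(1-x\Psi),\quad c=2i\gamma V-\Phi_R .
\]
For given $\Psi$, this linear system has a regular singular point at $R=0$
with exponents $\ell+1$ and $-\ell$.
Solutions that are $O(R^{\ell+1})$ will be called {\it regular}.
They form a space of complex dimension two,
which depends continuously on $\Psi$ in $C^1$ and on the parameters.

\begin{proposition}\label{profile}
For each $\gamma\in(0,1]$ and all sufficiently large $\ell$,
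there are $\alpha>0$, $\delta$, and a solution of \eqref{lin} and \eqref{Psi}
on $0\leq x<1$ that is analytic at $x=0$,
with $(A,B)$ regular and $\Psi-\Psi_0=O(R^8)$ as $R\to0$.
\end{proposition}

This implies Theorem~\ref{main}.
The solution extends analytically across the light cone, so only the axis needs checking.
The quantities $R^{-\ell-1}(A,B)$, $R^{-\ell}(\partial_R+\Phi\cK)(A,B)$ and $\Phi/R$
converge as $R\to0$, with errors $O(R)$.
By \eqref{radial} they obey a system of the form in Lemma~\ref{BB},
with $s=R^2$ and eigenvalues $0$, $-\ell-\frac12$, $-\frac32$.
Hence $\phi$ and $r^{-\ell-1}W$ are analytic in $(t,r^2)$.
The fields $\bB^j$ and $\bD^j$ are sums of terms
$\bX^j[0,0,g]=r^{-\ell-1}g\,\bx\times\nabla(r^\ell\cY^j)$ and of their curls,
with $r^{-\ell-1}g$ analytic in $(t,r^2)$, so they are smooth.
This gives property (a).

\section{ Construction of the self-similar solutions }

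For fixed $\ell$ we replace $\alpha$ by the parameter
\[
\beta=2\log\alpha-1-\Lambda ,
\]
which increases with $\alpha$ and will be confined to a fixed interval $[-T,T]$.
Let $\alpha_0$ correspond to $\beta=0$.
As $\ell\to\infty$ we have $\alpha\to\infty$, $\alpha/\alpha_0\to1$
and $\Lambda=2\log\alpha+O(1)$.
The symbols $O$ and $o$ refer to this limit and are uniform in all other parameters.
We solve the equations separately near the cone and in the interior,
and match the solutions at $x_0=Y/\alpha_0^2$, where $Y$ is a large constant.
The corresponding values of $y$ and $R$ are called $y_0$ and $R_0$.
Note that $y_0\to Y$.

\subsection{ The limit problem }

Put $\chi=\Psi-\Lambda$.
For bounded $y$, the functions $(a,q_1,\chi)$ will converge to a solution of
\begin{equation}
a'=q,\quad yq'=-\chi a,\quad y\chi'=\re(\bar aq)-1,\qquad
(a,q,\chi)(0)=(a_0,\,1/a_0+i\theta,\,0),
\label{limit}
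\end{equation}
where $a_0>0$ and $\theta$ are real, and $q$ is a scalar in this subsection.
By Lemma~\ref{BB} this problem has a unique analytic solution.
The quantity $\varrho=(|q|^2+\chi^2)^{1/2}$ satisfies $y\varrho\varrho'=-\chi$,
so the solution exists for all $y\geq0$.
Moreover $\im(\bar aq)=a_0\theta$.

First take $\theta=0$. The solution is real, and $\chi'(0)=g_0:=1/a_0^2(1+a_0^2)$.
Let $\cP$ be the open set of $a_0$ for which
$q$ has a first zero $y_1$ and $\chi>0$ on $(0,y_1]$.
After $y_1$ there follows a {\it descent}, during which $a>0>q$ and $y\chi'\leq-1$.
The descent may end at a zero of $a$, where $q<0$,
or at a zero of $q$, where $a>0>\chi$.
Both exits are transversal, so they define open subsets $\cP_-$ and $\cP_+$ of $\cP$.
Once $\chi\leq-1$ we have $a''\geq a/y$, and hence
\begin{equation}
a(y)\geq-y\,q(2y)\geq\tfrac12y\,a(4y)
\label{decay}
\end{equation}
as long as the descent lasts until $4y$.
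In particular $a\to0$ in a descent that never ends.

\begin{lemma}\label{shoot}
There is an interval $[a^-,a^+]\subset\cP$ with $a^-\in\cP_-$ and $a^+\in\cP_+$.
\end{lemma}

\Proof
{\it Small $a_0$.}
Use $y/a_0$ as the variable and $(a,a_0q,a_0\chi)$ as the unknowns.
The problem is then regular at $a_0=0$, where it becomes
$(q,\chi)=(\cos\Theta,\sin\Theta)$, $y\Theta'=a$, $a'=\cos\Theta$, $a(0)=\Theta(0)=0$.
The function $a^2/2y-\sin\Theta$ has derivative $-a^2/2y^2$, so $0<\Theta<\pi$ for $y>0$.
The angle $\Theta$ increases while $a>0$.
It therefore crosses $\pi/2$, and later $a$ vanishes with $\cos\Theta<0$.
Hence all small $a_0$ belong to $\cP_-$.

Let $(0,a^*)$ be the component of $\cP$ containing them.
We assume that it does not meet $\cP_+$ and derive a contradiction.

{\it An energy inequality.}
The function $\cE=\frac12a^2-y(\chi+\varrho)$ satisfies
\[
\cE'=(1-\varrho)(1+\chi/\varrho),\qquad \cE\leq\tfrac12a^2 .
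\]
Suppose $a_0<a^*$ and $\chi(y_1)\leq1$.
In the descent $|q|\leq\chi(y_1)$, and $\cE'\geq0$ while $\chi\geq0$.
When $\chi<0$ we have $0\leq1+\chi/\varrho\leq q^2/\varrho^2$, and so $\cE'\geq-q^2/4$.
Since $a\to0$ at the end of the descent, $\cE(y_1)\leq\frac14\chi(y_1)a(y_1)$.
On $[0,y_1]$ the function $\varrho$ decreases.
Thus, if $\varrho(y_2)\leq\epsilon\leq1$ at some $y_2\in[0,y_1]$, then
\begin{equation}
\cE(y_2)+(1-\epsilon)(y_1-y_2)\leq\tfrac14\epsilon\,a(y_1),\qquad
a(y_1)-a(y_2)\leq\epsilon(y_1-y_2).
\label{energy}
\end{equation}
The choice $y_2=0$, $\epsilon=1/a_0$ excludes $a_0\geq2$. So $a^*\leq2$.

{\it The solution at $a^*$.}
Suppose $y_1$ is unbounded as $a_0\uparrow a^*$.
Then the limiting solution has $q,\chi\geq0$ for all $y$.
Both $q$ and $\varrho$ decrease, so $\chi$ converges,
and its limit is zero because $\int a\chi\,dy/y\leq1/a^*$.
The limit of $q$ is also zero, since otherwise $y\chi'\to\infty$.
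Hence $\varrho(y_2)<1/2$ for some $y_2$,
and \eqref{energy} bounds $y_1$ for nearby $a_0$ after all.

It follows that the solution with $a_0=a^*$ has a first zero $y_1$ of $q$,
with $\chi\geq0$ on $[0,y_1]$.
Here $\chi(y_1)>0$, since otherwise \eqref{energy} with $y_2=y_1$ and $\epsilon\to0$
would give $a(y_1)=0$.
As $a^*\notin\cP$, there is a point $y_2\in(0,y_1)$ with $\chi=\chi'=0$.
Write $a_1=a(y_1)$ and $a_2=a(y_2)$. Then $q(y_2)=\varrho(y_2)=1/a_2$.

{\it A lower bound for $a_2$.}
With a dot for $y\,d/dy$, the function $g=\chi/y$ obeys
$\ddot g+2\dot g+(1+a^2)g=q^2$, and $g'(0)<0$.
While $0\leq g\leq g_0$ and $y\leq y_2$, the expression
\[
\tfrac12\dot g^2-\int_g^{g_0}[(1+a^2)s-q^2]\,ds
\]
decreases from zero, because $a$ increases and $q\geq0$ decreases.
So $g$ cannot return to $g_0$, and $0\leq g\leq g_0$ on $[0,y_2]$.
Integrating \eqref{limit} over this interval gives
\[
\int g\,dy=\tfrac12(a_0^{-2}-a_2^{-2}),\qquad
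\int(1+a_2a)\chi\,dy=\tfrac12(a_2-a_0)^2 .
\]
Since $\int\chi\,dy=\int yg\,dy\geq(\int g\,dy)^2/2g_0$, we find
\[
(1+a_0a_2)(1+a_0^2)(a_0+a_2)^2\leq4a_0^2a_2^4 .
\]
Put $\lambda=(a_0/a_2)^{1/2}$.
The left side is at least $4a_0a_2(1+\lambda^3a_2^2)^2$,
so $1+\lambda^3a_2^2\leq\lambda a_2^2$.
Therefore $a_2^2\geq3\sqrt3/2$, and $a_2>1.6$.

{\it The contradiction.}
On $[y_2,y_1]$ we have $\int a\chi\,dy/y=1/a_2$ and $\int\chi\,dy/y\leq1/2a_2^2$.
Thus $a_1\geq2a_2$.
Concavity of $a$ gives $y_2\leq a_2^2$, and so $\cE(y_2)\geq\frac12a_2^2-a_2$.
Now \eqref{energy} passes to the limit $a_0\uparrow a^*$, with $\epsilon=1/a_2$, and yields
\[
\tfrac12a_2^2-a_2+(a_2-1)(a_1-a_2)\leq a_1/4a_2 .
\]
With $a_1\geq2a_2$ and $a_2>1.6$ this implies $3a_2^2-4a_2-1\leq0$,
which is false for $a_2>1.6$.
\qed

\begin{proposition}\label{box}
There is a constant $T$ with the following property.
For all large $Y$ and any $M>0$ there is a rectangle
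${\mathcal Q}=[a_-,a_+]\times[-\theta_0,\theta_0]$ of data $(a_0,\theta)$
on which the solutions of \eqref{limit} satisfy, at $y=Y$,
\[
0<|a|\leq TY^{-2},\qquad |\chi+\log Y|\leq T-2,
\]
\[
\re(q/a)<-M\ \hbox{ if }a_0=a_-,\qquad \re(q/a)>-1/4Y\ \hbox{ if }a_0=a_+ .
\]
Moreover $\im(q/a)$ has the sign of $\theta$.
\end{proposition}

\Proof
Take $\theta=0$, and let $Y$ exceed every $y_1$ on $[a^-,a^+]$
as well as the exit times of $a^\pm$.
The values of $a_0$ in $\cP_\mp\cap[a^-,a^+]$ whose descent ends by time $Y$
form two disjoint nonempty closed sets.
Let $a_+$ be the least point of the set in $\cP_+$,
and let $a_*$ be the greatest point below $a_+$ of the set in $\cP_-$.
For $a_*<a_0<a_+$ the descent lasts beyond $Y$,
and at the two endpoints it ends exactly at $Y$.
So $(q/a)(Y)$ vanishes at $a_+$ and tends to $-\infty$ as $a_0\downarrow a_*$.

On this interval, $\chi+\log y=\chi(y_1)+\log y_1+\int_{y_1}^yaq\,dy/y$
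is bounded during the descent, independently of $Y$.
Two applications of \eqref{decay} then bound $Y^2a(Y)$ independently of $Y$.
This fixes $T$.
Choose $a_-$ slightly above $a_*$, and then choose $\theta_0$ small.
The last assertion follows from $\im(\bar aq)=a_0\theta$.
\qed

\subsection{ Solutions near the light cone }

\begin{proposition}\label{inner}
Fix $T,Y,{\mathcal Q}$, and let $\ell$ be large.
For $(a_0,\theta)\in{\mathcal Q}$, $|\beta|\leq T$ and complex $b_0$ with $|b_0|\leq\alpha_0^{-1/3}$,
there are $\delta=O(\Lambda h^{1/3})$ and a solution of \eqref{lin} and \eqref{Psi}
on $0\leq y\leq Y+1$, analytic at $y=0$,
with $w(0)=(a_0,b_0)$ and $\im q_1(0)=\theta$.
They depend continuously on $(a_0,\theta,\beta,b_0)$.
As $\ell\to\infty$, $(a,q_1,\chi)$ converges uniformly to the solution of \eqref{limit}, and
\[
b-b_0=O(h\Lambda),\qquad |q_2|+|q_2'|=O(h),\qquad q_1'=O(1).
\]
\end{proposition}

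\Proof
Put $X=(q_1,q_2,\chi)$ and $\tilde a=a-2i\gamma b$. The equations take the form
\begin{equation}
\begin{gathered}
w'=q+E_0,\qquad
yq_1'=i\delta q_1-\chi\tilde a+2i\gamma\Lambda b+E_1,\\
yq_2'=ikq_2-\chi b+E_2,\qquad
y\chi'=-1+\re(\bar{\tilde a}q_1+\bar bq_2)+E_3 .
\end{gathered}
\label{layer}
\end{equation}
The terms $E_j(y,w,X,\delta)$ and their derivatives are $O(h\Lambda)$ on bounded sets.
Apart from them, the right side of the equation for $yX'$ is affine in $X$,
and its linear part is skew for the real inner product.

At $y=0$ this right side must vanish.
After the $q_2$ equation is divided by $k$, these conditions tend to
\[
i\delta q_1=\chi a_0,\qquad q_2=0,\qquad a_0\re q_1=1 .
\]
They have a nondegenerate solution $(\re q_1,q_2,\chi,\delta)=(1/a_0,0,0,0)$.
The implicit function theorem gives $X(0)$ and $\delta$, with errors $O(\Lambda h^{1/3})$.
By skewness, Lemma~\ref{BB} applies and gives a local analytic solution.

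Consider an interval $[0,Y']\subset[0,Y+1]$ on which $|w|+|X|$ is bounded by a fixed constant.
Let $n_1$ and $n_2$ be the suprema of $|X'|$ and $|X''|$ there.
The $q_2$ equation gives $|q_2|\leq Ch(1+n_1)$, so $\Lambda|b'|\leq o(1)(1+n_1)$.
Differentiating \eqref{layer} and using skewness,
we get $(y|X'|)'\leq C+o(1)n_1$.
Hence $n_1\leq C$ and $q_2=O(h)$.
In the same way $|q_2'|\leq Ch(1+n_2)$ and $(y^2|X''|)'\leq y(C+o(1)n_2)$.
Hence $n_2\leq C$ and $q_2'=O(h)$.
It follows that $b-b_0=O(h\Lambda)$ and $\Lambda b\to0$.

By the Arzel\`a-Ascoli theorem and uniqueness for \eqref{limit},
$(a,q_1,\chi)$ converges on such intervals to the solution of \eqref{limit}.
Choosing the fixed constant larger than the bound for that solution,
we can continue up to $Y+1$.
\qed

\subsection{ Solutions in the interior }

We now study the linear system \eqref{lin} on $0<R\leq R_0$
with $|\delta|\leq h^{1/4}$ and a prescribed coefficient $\Psi=\Psi_0+\eta$.
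The function $\eta$ ranges over the set
\[
{\mathcal C}=\{\eta\in C^1[0,R_0]:\
|\eta|\leq1,\ |\eta_R|\leq1,\ {\rm Lip}(\eta_R)\leq\alpha_0^{1/4}\},
\]
which is convex and compact in $C^1$.
Constants $C$ may depend on $\gamma,T,Y$, whereas $C_0$ is absolute.
Integrals are taken with respect to $dR$.

Since $\Lambda-\Psi\geq\log y-T-3$, we have for large $Y$
\begin{equation}
\kappa^2\geq2y\log y\geq16,\qquad |V|+|V_R|+|c|+|c_R|\leq Cy(1-\log x).
\label{coeff}
\end{equation}
So the equation for $A$ in \eqref{second} is of elliptic type everywhere.
The equation for $B$ has a turning point near $z=\gamma^2$, where
\[
z=\Lambda x .
\]
Put $z_1=0.995\gamma^2$ and $z_2=0.99\gamma^2$.
For $z\geq z_2$ the last bound in \eqref{coeff} is $o(U)$, and $U\geq4\alpha^2z$.

Between the turning point and the cone, $B$ consists of two waves.
One of them is singular at the cone, and we first define its amplitude $f$.
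For $z\leq z_1$ put
\[
\zeta=\Psi/\Lambda,\quad \xi=\alpha q/\Lambda,\quad \omega=h\Omega,\quad Z=(a,b,\xi_1,\xi_2).
\]
With a dot for $y\,d/dy$, the system \eqref{lin} becomes $h\dot Z={\mathcal T}Z$, namely
\[
h\dot w=z\xi+z\zeta\cK w,\qquad
h\dot\xi=(i\omega-\gamma J-z\zeta\cK^*)\xi-\zeta\cS(\cK-i\omega-h)w+(1-x)^{-2}w .
\]
Regard ${\mathcal T}$ as a function of independent parameters $(z,\zeta,x,\omega,h)$.
As $\ell\to\infty$ their values approach, uniformly, the arc
\[
0\leq z\leq z_1,\quad 0\leq\zeta\leq1,\quad z\zeta=0,\quad x=h=0,\quad \omega=\gamma .
\]
On this arc $\lambda=i\gamma+i(\gamma^2-z)^{1/2}$ is a simple eigenvalue of ${\mathcal T}$.
Near the arc it continues analytically, together with
a left eigenvector $L=(L_1,L_2,L_3,1)$
and a right eigenvector $L^\vee$ normalized by $LL^\vee=1$.

For $z=0$ we have $\lambda=i(\omega+\gamma)$.
For $h=0$ the characteristic polynomial of ${\mathcal T}$ is the determinant of
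\[
(\lambda+z\zeta\cK^*+\gamma J-i\omega)(\lambda-z\zeta\cK)
+z\zeta\cS(\cK-i\omega)-z(1-x)^{-2},
\]
and this matrix is Hermitian when $\lambda$ is imaginary.
The simple eigenvalue therefore stays imaginary in both cases, so $\re\lambda=O(hz)$.
Define a number $\rho$, a row $N$ and the amplitude $f$ by
\[
\rho=\dot LL^\vee,\qquad N({\mathcal T}-\lambda)=\dot L-\rho L,\quad NL^\vee=0,
\qquad f=(L-hN)Z .
\]
Then
\begin{equation}
\dot f=(\alpha\lambda+\rho)f+h(\rho N-\dot N)Z,\qquad
|\re\alpha\lambda|+|\rho|\leq C(z+1/\Lambda).
\label{feq}
\end{equation}
Here $N=O(1)$ and $\dot N=O(\alpha^{1/4})$.
When $z=0$ the third basis vector is an eigenvector of ${\mathcal T}$ for a different eigenvalue.
Hence the third entries of $L$, $N$ and $\dot N$ carry an additional factor $z$.

\begin{proposition}\label{outer}
For large $\ell$, there is exactly one regular solution
with given values of $a(y_0)$ and $f(y_0)$.
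If $|a(y_0)|\leq1$ and $|f(y_0)|\leq h^{1/2}$, then at $y_0$
\begin{equation}
\begin{gathered}
b=o(h^{1/3}),\qquad |q_1|\leq C_0Y^2|a|+o(1),\\
\im(\bar aq_1)=o(1),\qquad \re(\bar aq_1)\leq-|a|^2/2Y+o(1).
\end{gathered}
\label{DN}
\end{equation}
Moreover, the function $\tilde\eta=-2(1-x)^{-2}\int_0^R\cR$ is $O(R^8)$ as $R\to0$, and
\begin{equation}
|\tilde\eta|+|\tilde\eta_R|\leq C_0Y^2|a(y_0)|^2+o(1),\qquad
\tilde\eta_{RR}=o(\alpha^{1/4}).
\label{etabound}
\end{equation}
\end{proposition}

\Proof
For a regular solution put $I=|\cD A|^2+\kappa^2|A|^2$ and $\hat z=\min(z,1)$, and define
\[
\cI=\int\hat z^{1/2}I,\qquad \cN^2=\int\hat z^{1/8}|b|^2,\qquad F=\sup_{z\leq z_1}|f| .
\]
Let $\Gamma=\re(\bar A\cD A)$, $j_A=\im(\bar A\cD A)$, $j_B=\im(\bar B\cD B)$ and $j=j_A+j_B$.
From \eqref{second},
\begin{equation}
\Gamma_R\geq\tfrac12I-|cB|^2/\kappa^2,\qquad
|\Gamma|,|j_A|\leq I/2\kappa,\qquad
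j_R=2\delta|A|^2+2k|B|^2 .
\label{flux}
\end{equation}

{\it Step 1: the component $A$.}
By \eqref{coeff}, $|cB|^2/\kappa^2\leq C(1-\log x)^2|b|^2/\log y$.
The factor $\hat z^{3/8}(1-\log x)^2/\log y$ tends to zero uniformly,
as one sees by treating $z\geq\Lambda^{-10}$ and $z\leq\Lambda^{-10}$ separately.
Integrating $(\hat z^{1/2}\Gamma)_R$ therefore gives
$\cI\leq4(z^{1/2}\Gamma)(R_0)+o(1)\cN^2$.
On the last unit interval $\kappa^2\leq C_0Y^2$, so \eqref{second} gives
\begin{equation}
|\cD A(R_0)|^2\leq C_0Y^2\int_{R_0-1}^{R_0}I+C\Lambda^2\int_{R_0-1}^{R_0}|b|^2 .
\label{trace}
\end{equation}
Since $z\leq Ch^2\Lambda$ on that interval, we conclude that
\begin{equation}
\cI\leq Ch\Lambda^{1/2}|a(y_0)|^2+o(1)\cN^2 .
\label{step1}
\end{equation}

{\it Step 2: the amplitude $f$.}
For $z\leq z_1$, equation \eqref{DAB} and the definition of $f$ give
\begin{equation}
z|\xi_1|\leq Ch|a|+x^{1/2}|\cD A|+z\zeta|b|,\qquad
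|\xi_2|\leq C(|f|+|b|+I^{1/2}).
\label{xi}
\end{equation}
The bound in \eqref{feq} has a bounded integral, because $R_0\leq C\Lambda$. Thus
\[
F\leq C|f(y_0)|+Ch^{3/4}\int_{z\leq z_1}(|f|+|b|+I^{1/2}).
\]
Since $\hat z\geq h^2$, the Cauchy-Schwarz inequality yields
\begin{equation}
F\leq C|f(y_0)|+o(1)(\cN+\cI^{1/2}).
\label{step2}
\end{equation}

Next put $\nu=2\alpha(\gamma^2-z)^{1/2}$ and $G=\cD B-i\nu B$.
The last column of $L{\mathcal T}=\lambda L$ gives $zL_2=i(\gamma^2-z)^{1/2}-i\gamma+o(1)$.
In \eqref{DAB} we have $yq_2=\alpha z\xi_2$, and we substitute
\[
\xi_2=-(L_2+O(h))b+O(|f|+|a|+z|\xi_1|).
\]
Using \eqref{xi}, $\alpha^2z^2=\Lambda zy$ and $\Lambda z\leq C\log y$, we obtain
\begin{equation}
|G|^2\leq C\Lambda F^2+o(\alpha^2)|B|^2+CI\qquad(z\leq z_1).
\label{G}
\end{equation}

{\it Step 3: the turning point.}
Let $H_B=|\cD B|^2+\nu^2|B|^2$ and
\begin{align*}
H={}&|\cD A|^2+|\cD B|^2-(\kappa^2+1-\delta^2)|A|^2-(\kappa^2+1-k^2)|B|^2\\
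&-2\re(c\bar AB)-4\gamma\Phi j_A .
\end{align*}
This vanishes at $R=0$, and \eqref{second} gives
\[
H_R=-(\kappa^2)_R(|A|^2+|B|^2)+4kj_B+4(\delta-\gamma\Phi_R)j_A
-8\gamma\delta\Phi|A|^2-2\re(c_R\bar AB).
\]
For $z\geq z_2$ we have $-(\kappa^2)_R\geq\frac32U$, $c_R=o(U)$ and $\alpha\leq C\kappa$.
Thus $H_R\geq U|B|^2+4kj-CI$.
By \eqref{flux}, $j\geq-2\int_0^R|A|^2$. Since $R\leq C\log\Lambda$ here, it follows that
\[
H\geq\int_0^RU|B|^2-C\int_0^RI .
\]
For $z_2\leq z\leq z_1$ we also have $H\leq(1+o(1))H_B+CI$
and $H_B=|G|^2+2\nu j_B$.
On this interval $4\nu k\leq0.41\min_{(0,R]}U$.
So \eqref{flux} and \eqref{G} give
\[
(1-o(1))H_B\leq0.41\int_0^RU|B|^2+C\Big(\Lambda F^2+I+\int_0^RI\Big).
\]
Combine these inequalities and average over the interval.
As $U|B|^2\geq4\Lambda|b|^2$, the result is
\begin{equation}
\int_{z\geq z_1}|b|^2\leq C(F^2+\cI).
\label{step3}
\end{equation}

{\it Step 4: the oscillatory region.}
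Define a weight $g$ by $g=1$ for $z\geq z_1$
and $-g_R/g=4\gamma\alpha/\nu+\frac14$ for $z<z_1$.
It is comparable to $\hat z^{9/8}$.
Integrate $(gj)_R$ using \eqref{flux}.
The boundary term satisfies $-(gj)(R_0)\leq2\int g|A|^2$.
For $z<z_1$ we have $j=\nu|B|^2+\im(\bar BG)+j_A$
and $-g_R\nu-2kg=(\nu/4-2\delta)g$. Therefore
\[
\alpha\int_{z<z_1}g|B|^2\leq
Ch\int_{z<z_1}g|G|^2+C\int gI/\kappa+C\alpha\int_{z\geq z_1}|B|^2 .
\]
Multiply by $\alpha/\Lambda$, and note that
$\alpha^2|B|^2/\Lambda=|b|^2/z$ and $\alpha g/\Lambda\kappa\leq C\hat z^{1/2}$.
With \eqref{G} and \eqref{step3} this gives $\cN^2\leq C(F^2+\cI)$.
Together with \eqref{step1} and \eqref{step2}, we arrive at
\begin{equation}
\cN^2+\cI+F^2\leq C\big(|f(y_0)|^2+h\Lambda^{1/2}|a(y_0)|^2\big).
\label{apriori}
\end{equation}
So the map from regular solutions to $(a,f)(y_0)\in{\mathbb C}^2$ is injective,
and hence bijective.

{\it Step 5: pointwise bounds.}
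Assume now the stated bounds on the data,
and write $\lesssim$ for an inequality that holds up to a fixed power of $\Lambda$.
Since $\hat z\geq x$, \eqref{apriori} gives
\begin{equation}
\int_0^{R_0}|b|^2\lesssim h^{3/4},\qquad
\int_{\rm unit\ interval}(I+|b|^2)\lesssim y^{-1/2}.
\label{local}
\end{equation}
For $R\geq1$ we have $|\cD^2A|\lesssim y(|A|+|B|)$.
Interpolation on unit intervals then gives $|a|+|\cD A|\lesssim1$.
Where $z\geq z_1$, the same argument applies to $B$ and gives $|b|+|\cD B|\lesssim1$.
Where $z\leq z_1$, we use \eqref{xi} and $|b_R|\leq C\alpha z(|\xi_2|+|a|+|b|)$.
The outcome, for all $R\geq1$, is
\[
|a|+y^{1/2}|q_1|+\alpha|q_2|\lesssim1,\qquad |b|^2\lesssim h^{3/4}+x^{1/2}.
\]
In particular $b(y_0)=o(h^{1/3})$.
By \eqref{lin}, $|w_R|+|p_R|\lesssim y^{1/2}$ and $|q_R|\lesssim1$.
Inserting these bounds in $\cR$, and using \eqref{DAB}, we find for $R\geq1$
\begin{equation}
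|\cR-\tfrac12(|A|^2-\Gamma)|\lesssim h^{3/8},\qquad |\cR_R|\lesssim1 .
\label{Rbound}
\end{equation}

For $R\leq2$, the term $U$ dominates all other coefficients in \eqref{second}.
So $|(A,B)|_{RR}\geq\frac12U|(A,B)|$, and comparison gives
$|(A,B)|\lesssim(R/2)^{\ell/4}$.
Consequently $\cR$ and $\cR_R$ are $O((hR)^{10})$ for $R\leq1$.

Finally, \eqref{local} shows that $\int|cB|^2/\kappa^2=o(1)$. By \eqref{flux},
\[
\int I\leq2\Gamma(R_0)+o(1),\qquad \sup|\Gamma|\leq\Gamma(R_0)+o(1),
\qquad 4\sup|A|^2\leq\int I .
\]
With \eqref{trace} this gives, at $R_0$,
\[
|\cD A|\leq C_0Y^2|A|+o(1),\qquad \Gamma\geq2|A|^2-o(1).
\]
Also $j_A(R_0)=\int[2\delta|A|^2+\im(c\bar AB)]=o(1)$, since $|cAB|\lesssim|a||b|$.
By \eqref{DAB} these statements imply \eqref{DN}.
They also bound the supremum and the integral of $|A|^2+|\Gamma|$
by $C_0Y^2|a(y_0)|^2+o(1)$.
So \eqref{etabound} follows from \eqref{Rbound}.
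\qed

\subsection{ Matching }

We can now prove Proposition~\ref{profile}.
Take $T$ from Proposition~\ref{box}.
Choose $Y$ so large that \eqref{coeff} holds, $TY^{-2}<\frac12$ and $C_0T^2Y^{-2}<\frac12$.
Choose ${\mathcal Q}$ with $M=2C_0Y^2$, and then let $\ell$ be large.
Consider the compact convex set of all
\[
(a_0,\theta,\beta,b_0,\eta)\in
{\mathcal Q}\times[-T,T]\times\{|b_0|\leq\alpha_0^{-1/3}\}\times{\mathcal C}.
\]

For each point of this set,
Proposition~\ref{inner} provides $\delta$ and an inner solution.
At $y_0$ put
\[
f^{\rm in}=(L^{\rm in}-hN)Z^{\rm in},
\]
where $L^{\rm in}$ is evaluated using the inner value of $\Psi$,
and $N$ is evaluated using $\Psi_0+\eta$.
We have $\lambda L^{\rm in}Z^{\rm in}=hL^{\rm in}\dot Z^{\rm in}$,
and the third entries of $L^{\rm in}$ and $N$ are $O(z)$.
So Proposition~\ref{inner} gives $f^{\rm in}=O(h)$.
Let the outer solution be the regular solution of Proposition~\ref{outer}
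with $a(y_0)=a^{\rm in}(y_0)$ and $f(y_0)=f^{\rm in}$.
The value $a(y_0)$ is bounded away from zero.
Define the following mismatches at $y_0$:
\[
\Delta_1+i\Delta_2=(q_1^{\rm in}-q_1^{\rm out})/a,\qquad
\Delta_3=\Psi_0+\eta-\Psi^{\rm in}.
\]

By Proposition~\ref{box} and \eqref{DN},
$\Delta_1$ is negative for $a_0=a_-$ and positive for $a_0=a_+$.
Likewise $\pm\Delta_2>0$ for $\theta=\pm\theta_0$.
Since
\[
\Delta_3=\beta+\eta(R_0)-\chi(Y)-\log Y+o(1),
\]
with $\chi$ the solution of \eqref{limit},
we also have $\pm\Delta_3>0$ for $\beta=\pm T$.

Now define a map of the set as follows.
Replace $(a_0,\theta,\beta)$ by the point of ${\mathcal Q}\times[-T,T]$
nearest to $(a_0-\Delta_1,\theta-\Delta_2,\beta-\Delta_3)$.
Replace $b_0$ by $b_0-b^{\rm in}(y_0)+b^{\rm out}(y_0)$, which is $o(h^{1/3})$.
Replace $\eta$ by $\tilde\eta$, which lies in ${\mathcal C}$ by \eqref{etabound}.
This is a continuous map of the set into itself,
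so it has a fixed point by Schauder's theorem.

At the fixed point the sign conditions force $\Delta_1=\Delta_2=\Delta_3=0$.
Thus $a$, $b$, $q_1$ and $\Psi$ agree at $y_0$.
Then $L^{\rm in}=L$, and the equality of the two values of $f$ makes $q_2$ agree as well.
The equation $\eta=\tilde\eta$ is \eqref{Psi} in the interior.
The two pieces therefore form one solution with the required properties.
This proves Proposition~\ref{profile} and Theorem~\ref{main}.
\qed

\section{ The standard dilaton coupling }

The proof of Theorem~\ref{dilaton} is independent of the previous construction,
and only the coordinates $R$ and $x$ are retained.
It follows the variational approach to self-similar solutions
of Refs.~\cite{Shatah,CST}, with the ansatz of Ref.~\cite{DSB}.

A nonabelian compact Lie algebra contains $su(2)$.
In this subalgebra take the spherically symmetric magnetic potential
$A^j_i=(1-w)\epsilon_{jil}x^l/r^2$,
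and write $c_1\phi=\psi+\log r+{\rm const}$.
For a suitable constant, the radial Lagrangian is proportional,
up to a total derivative, to
\[
r^2[(\partial\psi)^2+2e^{2\psi}(\partial w)^2]+P,\qquad
P=e^{2\psi}(1-w^2)^2-2\psi-1 .
\]
Let $\psi$ and $w$ depend only on $R$, and put $s=\sinh R$.
The field equations become
\begin{equation}
\begin{gathered}
(s^2\psi_R)_R=S-1,\qquad (s^2e^{2\psi}w_R)_R=-e^{2\psi}w(1-w^2),\\
S=e^{2\psi}[2s^2w_R^2+(1-w^2)^2].
\end{gathered}
\label{ymd}
\end{equation}
They are the Euler-Lagrange equations of
\[
K+\int_0^\infty P\,dR,\qquad K=\int_0^\infty s^2(\psi_R^2+2e^{2\psi}w_R^2)\,dR .
\]

{\it Existence.}
We minimize over pairs with $K<\infty$ that vanish at $R=\infty$.
Let $d$ be the distance from $(\psi,w)$ to $(0,0)$
in the complete metric $d\psi^2+2e^{2\psi}dw^2$.
Then $d^2\leq K(\coth R-1)$ and $P\geq-Cd$.
Since $(\coth R-1)^{1/2}$ is integrable,
the functional is at least $K-CK^{1/2}$,
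and Fatou's lemma shows that a minimizer exists.

The minimum is negative.
Indeed, for $\psi=0$ the quadratic part is $2\int(s^2w_R^2-w^2)\,dR$,
which takes negative values because the constant in Hardy's inequality is $1/4$.
As $P\geq0$ when $w=0$, the minimizer has $w\not\equiv0$.
Replacing $w(R)$ by $\sup_{R'\geq R}\min(|w(R')|,1)$ does not increase the functional.
So we may assume that $w$ is nonincreasing,
and then $0<w<1$ by uniqueness for \eqref{ymd}.

{\it The light cone.}
As $R\to\infty$ we have $d=O(e^{-R})$, so the right sides of \eqref{ymd} are integrable.
Hence $s^2\psi_R$ and $s^2e^{2\psi}w_R$ converge.
It follows that $\psi,w=O(x)$ and that the convergence has errors $O(x)$.
These four quantities obey a system of the form in Lemma~\ref{BB}
in the variable $x$, with nilpotent Jacobian.
So they are analytic at $x=0$.

{\it The axis.}
Let a dot denote $s\,d/dR$, which is the derivative in a time variable
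that tends to $-\infty$ at the axis. Put
\[
\hat s=\cosh R,\quad n=\dot\psi+\hat s,\quad \rho=-\dot w/(1-w)\geq0,\quad
X=e^{2\psi}(1-w)^2,\quad g=n+\rho-\hat s .
\]
Then $S=X[2\rho^2+(1+w)^2]$, and \eqref{ymd} gives
\begin{gather*}
\dot n=S-\hat sn+2s^2,\qquad
\dot\rho=w(1+w)-\rho^2-(2n-\hat s)\rho,\qquad \dot X=2gX,\\
\dot g=S+w(1+w)-1+\rho^2-(\hat s+2\rho)g .
\end{gather*}
Since $S$ is integrable near $R=0$, the quantity $s^2\psi_R$ has a limit there,
and the limit is zero because $K<\infty$. Thus
\begin{equation}
sn=\int_0^R(S+2s^2)\,dR>0 .
\label{n}
\end{equation}

We now work where $\hat s\leq2$.
We have $\rho\leq3$, since otherwise $\dot\rho\leq2+2\rho-\rho^2$
would make $\rho$ blow up in finite backward time.
Next, $X$ is bounded as $R\to0$.
For the inequalities $\dot X\geq(2n-4)X$, $\dot n\geq X-2n$ and $n\geq0$
force blow-up within unit forward time from any point where $X$ is large enough.
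By \eqref{n}, $n$ is bounded too.

Hence $\dot\rho\geq C^{-1}-C\rho$.
Since $\rho\geq0$ for all earlier times, $\rho$ has a positive lower bound,
and so $w\to1$ exponentially.
Near the axis we then have $\dot g\geq\frac12-8\max(g,0)$ and $g\geq-2$.
The same reasoning gives a positive lower bound for $g$.
Therefore $X$, and by \eqref{n} also $n$, tend to zero exponentially.
The equation for $\rho$ is now $\dot\rho=2+\rho-\rho^2$
up to exponentially small terms, so $\rho\to2$ exponentially.

It follows that $((1-w)/s^2,\,se^\psi,\,\rho,\,n)$ converges with errors $O(R^\epsilon)$
for some $\epsilon>0$, and that the first two limits are positive.
These quantities obey a system of the form in Lemma~\ref{BB} in the variable $s^2$,
with eigenvalues $0,0,-\frac32,-\frac12$.
So they are analytic in $s^2=r^2/(t^2-r^2)$.
The potential is therefore smooth on the axis, and so is
$e^{c_1\phi}\propto(t^2-r^2)^{1/2}se^\psi$.
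In particular $c_1\phi(t,{\bf 0})=\log|t|+{\rm const}$, which proves (a).

For (b), take the data at $t=-\lambda$ with $\lambda$ small.
Within $\lambda<r<(1+\epsilon)\lambda$, first cut off $(1-w,w_t)$
and then, further out, cut off $(\phi,\phi_t)$.
The Gauss constraint holds identically for this ansatz,
and the energy is $O(\lambda\log^2\lambda)$.
This proves Theorem~\ref{dilaton}.
\qed

\section{ Concluding remarks }

The Chapline-Manton coupling is consistent with gauge invariance to all orders
and has a positive energy.
Nevertheless, for all but finitely many compact gauge algebras,
adding it to Yang-Mills theory leads to singularities from smooth data.
The singular solutions involve neither the topology of the bundle
nor the curvature of the sigma field target,
and they lie in an abelian sector.
In terms of the original $2$-form,
the gauge invariant field strength $*d\phi$ grows like $1/|t|$ on the axis.

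Some questions remain open.
The rank $n_0$ in Theorem~\ref{main} comes from a limiting argument and has not been computed.
In particular, the theorem does not decide global regularity
for the Chern class coupling with gauge group $U(1)$, $SU(2)$ or $SU(3)$,
and Theorem~\ref{dilaton} does not cover the abelian theory of Ref.~\cite{Liebling}.
For a single Maxwell field the Chern class source cannot be made
spherically symmetric by the multiplet ansatz,
so the layer would have to be constructed from a partial differential equation.
Nothing has been proved here about the stability of the singular solutions,
although the computations in Ref.~\cite{DSB} indicate that
the lowest profile for the standard dilaton coupling is stable in spherical symmetry.

\end{document}
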